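\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\emptyset}{\varnothing}

\title[Cyclic words and the Pl\"ucker coordinate mirror]{Cyclic words and the Pl\"ucker coordinate mirror \\ of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kalashnikov's theorem that the Pl\"ucker coordinate superpotential of a type~$A$ partial flag variety restricts, on the rectangles cluster chart, to the Laurent polynomial of Batyrev--Ciocan-Fontanine--Kim--van Straten. We write Schubert classes as words on a circle. One observation about these words gives all the quantum products that enter the superpotential. The only results we assume are the quantum Chevalley formula and the three-term Pl\"ucker relation.
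\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In this paper, we give a short proof that two mirrors of the partial flag variety $\Fl(n;r_1,\dots,r_\rho)$ agree. The older one is the Laurent polynomial $W_T$ of Batyrev--Ciocan-Fontanine--Kim--van Straten \cite{BCKS}, which extends the constructions of \cite{EHX,Givental} and has one term for each arrow of a ladder diagram. The other is Kalashnikov's superpotential $W_P$ \cite{K}, which extends that of Marsh--Rietsch \cite{MR}. It is obtained by expanding certain quantum products in the Schubert basis and reading each Schubert class as a function on a product of Grassmannians.

\begin{thm}[{\cite[Theorem 1.1]{K}}]\label{thm:main}
For any flag variety $\Fl(n;r_1,\dots,r_\rho)$, write $W_R$ for the pullback of $W_P$ (Definition \ref{def:WP}) to the rectangles cluster chart (Definition \ref{def:chart}). The monomial map $\phi$ of \eqref{eq:phi} is an isomorphism of tori, and $\phi^*W_T=W_R$.
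\end{thm}

Most of the work in this theorem lies in finding the quantum products that define $W_P$. If a Schubert class is written as a word on a circle, then multiplication by a divisor exchanges two letters that have no obstacle between them. The words relevant to $W_P$ are shuffles of two weakly decreasing sequences. In such a word, only neighbours can be exchanged, apart from at most one exchange across the end of the word. That exchange is the quantum term, and it is the arrow of the ladder diagram that leaves one block for the next.

\paragraph{\emph{Plan of the paper}} We compare our argument with earlier ones in \S\ref{sec:summary}. The quantum products are computed in \S\ref{sec:schubert}. We recall the definition of $W_P$ in \S\ref{sec:construction}, prove the theorem in \S\ref{sec:comparison}, and work through $\Fl(4;2,1)$ in \S\ref{sec:example}.

\section{Summary and context}\label{sec:summary}
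The proof in \cite{K} has three steps. First, the quantum products are listed in four cases \cite[Lemma 3.1]{K}, and derived in outline from the quantum Pieri rule of Ciocan-Fontanine \cite{CF}. This involves converting a rectangle to a permutation, multiplying by two strings of simple transpositions, testing the descents and length of the result, and converting back to partitions. Second, the theorem for Grassmannians is quoted from \cite{MR}. Third, both mirrors are compared with the sum of the Marsh--Rietsch superpotentials of the factors, and the two differences are matched.

The second step has an elementary proof, in which rows and columns of arrows are summed using three-term Pl\"ucker relations. See Rietsch--Williams \cite[\S4]{RW}, and Chen--Kalashnikov \cite[Proposition 3.1]{CK}, who also allow extra arrows leaving the grid on the right. To our knowledge, the simplest proof of Theorem \ref{thm:main} available so far is that of \cite{K} with this argument inserted. Our Lemma \ref{lem:sums} is their summation; we include its proof and claim no novelty for it.

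What we simplify is the remainder, which is the part that concerns flag varieties. Proposition \ref{prop:product} replaces the four cases by one formula, valid for every partition. Its proof needs only the rule for multiplying by a divisor. No permutations are multiplied, and the partitions are read directly from the word. The terms of the formula then account for the arrows of the ladder diagram, with no third superpotential to compare against.

Indexing Schubert classes by words is standard; see for instance \cite{BKT}. For complete flags, the circular criterion of Lemma \ref{lem:circle} is equivalent to Lenart's description of the quantum Bruhat graph \cite{Lenart}, and it reflects the cyclic symmetry studied by Postnikov \cite{Postnikov}. We need it for words with repeated letters, and prove it in that form. The Pl\"ucker coordinate mirror of Li--Rietsch--Yang--Zhang \cite{LRYZ} is a different function and is not considered here.

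\section{Quantum Schubert calculus on words}\label{sec:schubert}
\subsection{Words and partitions}
Fix $n=r_0>r_1>\dots>r_\rho>r_{\rho+1}=0$, and put $m_j=r_{j-1}-r_j$. Let $S_j$ be the set of partitions with at most $r_j$ rows and $m_j$ columns. We write $a\times b$ for the rectangle $(b^a)$, which is empty if $ab=0$, and $\square$ for $1\times1$. The quantum parameters of $\Fl(n;r_1,\dots,r_\rho)$ are $q_1,\dots,q_\rho$, with $\deg q_j=m_j+m_{j+1}$.

Schubert classes correspond to permutations $w$ whose descents lie in $\{r_1,\dots,r_\rho\}$. Record $w$, or its coset, by the word $u=u_1\cdots u_n$ with
\[u_{w(e)}=j \quad\text{for } r_j<e\le r_{j-1}.\]
This is a bijection onto the words with $m_j$ copies of each letter $j\in\{1,\dots,\rho+1\}$. The class $s_u$ has codimension
\[\ell(u)=\#\{x<y : u_x<u_y\}.\]
The tuple $(\mu_1,\dots,\mu_\rho)\in S_1\times\dots\times S_\rho$ that labels this class in \cite{K} is found as follows.
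\begin{quote}
The partition $\mu_j$ has one part for each letter of $u$ greater than $j$, equal to the number of $j$'s to the left of that letter.
\end{quote}
Equivalently, the boundary of $\mu_j$ has a horizontal step for each $j$ and a vertical step for each larger letter. For $\lambda\in S_i$, let $s^i_\lambda$ be the class with $\mu_i=\lambda$ and all other $\mu_j$ empty. The $s^i_\square$ are the Schubert divisors.

\subsection{Multiplication by a divisor}
Fix $1\le i\le\rho$. Call a letter \emph{high} if it is greater than $i$, and \emph{low} otherwise. A \emph{move} on $u$ is a pair of positions $(x,y)$ with $u_x$ high and $u_y$ low. Let $u^{xy}$ be the word with these two letters exchanged, and put $q_{xy}=\prod_{u_y\le j<u_x}q_j$. Peterson's quantum Chevalley formula, proved by Fulton--Woodward \cite[\S10]{FW}, states that
\begin{equation}\label{eq:chevalley}
s^i_\square*s_u=\sum_{\ell(u^{xy})=\ell(u)+1}s_{u^{xy}}
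\;+\sum_{\ell(u^{xy})=\ell(u)+1-\deg q_{xy}}q_{xy}\,s_{u^{xy}},
\end{equation}
where both sums are over moves. (In \cite{FW} the sums are over roots. The root $\varepsilon_e-\varepsilon_f$, with $e\le r_i<f$, is the move $(w(e),w(f))$.)

The \emph{walk} of a move goes rightwards from $x$ to $y$, continuing from position $n$ to position $1$ if $x>y$. An \emph{obstacle} is a letter in the interior of the walk whose value lies in the closed interval $[u_y,u_x]$.

\begin{lem}\label{lem:circle}
A move contributes to \eqref{eq:chevalley} if and only if it has no obstacle. It then contributes $s_{u^{xy}}$ if $x<y$, and $q_{xy}s_{u^{xy}}$ if $x>y$.
\end{lem}
\begin{proof}
Give a letter cost $1$ if its value is $u_x$ or $u_y$, cost $2$ if its value is strictly between these, and cost $0$ otherwise. The whole word costs $\sum_{u_y\le j<u_x}(m_j+m_{j+1})=\deg q_{xy}$. Let $B$ be the cost of the letters strictly between positions $\min(x,y)$ and $\max(x,y)$. By the definition of $\ell$, the exchange raises $\ell$ by $1+B$ if $x<y$, and lowers it by $1+B$ if $x>y$. So a move with $x<y$ can only enter the first sum, and does so exactly when $B=0$. A move with $x>y$ can only enter the second, and does so exactly when $\deg q_{xy}-2-B=0$. In each case the quantity that must vanish is the cost of the interior of the walk.
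\end{proof}

\begin{prop}\label{prop:product}
Let $\lambda\in S_i$ have $a$ nonzero parts, and let $\bar\lambda$ be $\lambda$ with its first row and column deleted. Then $s^i_\square*s^i_\lambda$ is the sum of the following terms, in which all unnamed partitions are empty:
\begin{itemize}
\item $s^i_\nu$, for each $\nu\in S_i$ obtained by adding a box to $\lambda$;
\item the class with $(\mu_{i-1},\mu_i)=(\square,\lambda)$, if $\lambda_1=m_i$ and $i>1$;
\item $q_i$ times the class with $(\mu_i,\mu_{i+1})=(\bar\lambda,(a-m_{i+1})\times1)$, if $\lambda_1=m_i$ and $a\ge m_{i+1}$.
\end{itemize}
When $i=\rho$, the last condition forces $a=m_{\rho+1}$, and $\mu_{\rho+1}=\emptyset$ is omitted.
\end{prop}
\begin{proof}
In the word $u$ of $s^i_\lambda$, only an $i$ can stand to the left of a larger letter. So the high letters weakly decrease, the low letters weakly decrease, and the letters less than $i$ come last. It follows that, for any move $(x,y)$,
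\begin{quote}
\emph{every high letter to the right of $x$, and every low letter to the left of $y$, has its value in $[u_y,u_x]$.}
\end{quote}

If $x<y$, every letter between the two positions is therefore an obstacle, and the move contributes exactly when $y=x+1$. Such an exchange adds one box to $\mu_{u_y}$ and changes nothing else. The exchanges with $u_y=i$ give each $s^i_\nu$ once. If $u_y<i$, then $y$ holds the first $i-1$, and all the $i$'s precede the high letter at $x$. This move exists exactly when $i>1$ and $\lambda_1=m_i$, and it gives the second term.

If $x>y$, the walk passes everything to the right of $x$ and everything to the left of $y$. So a contributing move must exchange the last high letter, an $i+1$, with the first low letter, an $i$; in particular $q_{xy}=q_i$. To the right of this $x$ there are $m_i-\lambda_1$ copies of $i$. To the left of this $y$ lie all but the $a$ smallest high letters. Hence there is no obstacle exactly when $\lambda_1=m_i$ and $a\ge m_{i+1}$, and these conditions do imply $x>y$. The exchange turns the largest part of $\lambda$ into $0$ and lowers its other nonzero parts by $1$, so $\mu_i=\bar\lambda$. It also puts one $i+1$ to the left of $a-m_{i+1}$ larger letters, so $\mu_{i+1}=(a-m_{i+1})\times1$. No other partition changes.
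\end{proof}

\section{Construction of the superpotential}\label{sec:construction}
We recall the definitions of \cite[\S4]{K}. Let $Y=\prod_{i=1}^\rho\Gr(r_{i-1},m_i)$, where the $i$th factor parametrizes $m_i$-dimensional quotients of $\CC^{r_{i-1}}$, or equivalently their $r_i$-dimensional kernels. This factor has a Pl\"ucker coordinate $p^i_\lambda$ for each $\lambda\in S_i$, with index set $\{\lambda_{r_i+1-c}+c:1\le c\le r_i\}$. We normalize so that $p^i_\emptyset=1$. In terms of index sets, the coordinates of each factor satisfy the three-term relation
\begin{equation}\label{eq:plucker}
p_{J\alpha\gamma}\,p_{J\beta\delta}=p_{J\alpha\beta}\,p_{J\gamma\delta}+p_{J\alpha\delta}\,p_{J\beta\gamma},
\end{equation}
for $|J|=r_i-2$ and $\alpha<\beta<\gamma<\delta$ outside $J$. This family of relations is preserved by complementing or reflecting the index sets, and so by transposing all partitions.

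Let $G^i_\lambda$ be obtained from the Schubert expansion of $s^i_\square*s^i_\lambda$ by replacing the class labelled $(\mu_1,\dots,\mu_\rho)$ with $p^1_{\mu_1}\cdots p^\rho_{\mu_\rho}$. Let $M_i\subset S_i$ be the set of frozen rectangles:
\[\emptyset,\qquad r_i\times b\quad(1\le b<m_i),\qquad a\times m_i\quad(1\le a\le r_i).\]

\begin{mydef}\label{def:WP}
The \emph{Pl\"ucker coordinate superpotential} is
\[W_P=\sum_{i=1}^\rho\Bigl(\sum_{\lambda\in M_i}\frac{G^i_\lambda}{p^i_\lambda}-r_{i+1}\,p^i_\square\Bigr).\]
\end{mydef}

\begin{mydef}\label{def:chart}
The \emph{rectangles cluster chart} is the torus in $Y$ whose coordinates are the $p^i_{a\times b}$, for $1\le i\le\rho$, $1\le a\le r_i$ and $1\le b\le m_i$.
\end{mydef}

\section{Comparison with the ladder diagram mirror}\label{sec:comparison}
The ladder diagram consists of $\rho$ blocks placed side by side and aligned along the bottom, the $i$th having $r_i$ rows and $m_i$ columns. It has an internal vertex $(i,a,b)$ in row $a$ and column $b$ of block $i$, with rows counted from the top of the block. It also has an external vertex $(i,0,1)$ above the first column of each block, and a last external vertex $(\rho+1,0,1)$ to the right of the bottom row. Neighbouring vertices are joined by arrows pointing down or to the right. Block $i+1$ is shorter than block $i$ by $m_{i+1}$ rows, so the arrows are, for $1\le i\le\rho$,
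\[
\begin{array}{lll}
\text{(A)} & (i,0,1)\to(i,1,1), & \\
\text{(B)} & (i,a,b)\to(i,a,b+1), & 1\le a\le r_i,\ 1\le b<m_i,\\
\text{(C)} & (i,a,b)\to(i,a+1,b), & 1\le a<r_i,\ 1\le b\le m_i,\\
\text{(D)} & (i,a,m_i)\to(i+1,a-m_{i+1},1), & m_{i+1}\le a\le r_i.
\end{array}
\]
Each internal vertex carries a torus coordinate $z_{i,a,b}$. The external vertices carry the parameters $z_{i,0,1}=Q_i:=q_1\cdots q_{i-1}$, where the $q_j$ are invertible. (Labelling them $1,q_1,\dots,q_\rho$ instead is an invertible monomial change of parameters.) The Batyrev--Ciocan-Fontanine--Kim--van Straten mirror is
\[W_T=\sum_{v\to v'}\frac{z_{v'}}{z_v}.\]

As in \cite{K,MR}, define $\phi$ on the rectangles chart by
\begin{equation}\label{eq:phi}
\phi^*z_{i,a,b}=Q_i\,\frac{p^i_{a\times b}}{p^i_{(a-1)\times(b-1)}}\qquad(a,b\ge1).
\end{equation}
The \emph{weight} of an arrow $v\to v'$ is $\phi^*(z_{v'}/z_v)$. Set $p^0_\square=0$ and $p^{\rho+1}_\emptyset=1$. Then $\phi^*z_{i,a,1}=Q_i\,p^i_{a\times1}$ holds at the external vertices as well as the internal ones.

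\begin{lem}[{cf.\ \cite{RW,CK}}]\label{lem:sums}
In block $i$, for $1\le b<m_i$ and $1\le a<r_i$, the arrows \textup{(B)} leaving column $b$ and the arrows \textup{(C)} leaving row $a$ have total weights
\[\frac{p^i_{(b+1,\,b^{r_i-1})}}{p^i_{r_i\times b}}\qquad\text{and}\qquad\frac{p^i_{(m_i^a,\,1)}}{p^i_{a\times m_i}}\]
respectively.
\end{lem}
\begin{proof}
Drop the superscript $i$, write $r=r_i$, and put $h_c=p_{(b+1,b^{c-1})}/p_{c\times b}$. The arrow (B) leaving column $b$ in row $1$ has weight $h_1$. For $2\le c\le r$, apply \eqref{eq:plucker} with
\begin{gather*}
J=\{1,\dots,r-c\}\cup\{r-c+b+2,\dots,r+b-1\},\\
(\alpha,\beta,\gamma,\delta)=(r-c+1,\ r-c+b+1,\ r+b,\ r+b+1).
\end{gather*}
This gives
\[p_{(c-1)\times b}\,p_{(b+1,b^{c-1})}=p_{(c-1)\times(b-1)}\,p_{c\times(b+1)}+p_{(b+1,b^{c-2})}\,p_{c\times b}.\]
Dividing by $p_{(c-1)\times b}\,p_{c\times b}$ shows that the arrow in row $c$ has weight $h_c-h_{c-1}$. The total is therefore $h_r$. The second formula is the transpose of the first.
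\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\phi$ is an isomorphism of tori, with inverse
\[p^i_{a\times b}=\prod_{0\le t<\min(a,b)}\frac{z_{i,a-t,b-t}}{Q_i}.\]
Fix $i$, and read off $G^i_\lambda/p^i_\lambda$ from Proposition \ref{prop:product}. For $\lambda=\emptyset$ it is $p^i_\square$, the weight of the arrow (A). For $\lambda=r_i\times b$ with $1\le b<m_i$, it is the first ratio in Lemma \ref{lem:sums}, the total weight of the arrows (B) leaving column $b$. For $\lambda=a\times m_i$ with $1\le a\le r_i$, it is
\[\frac{p^i_{(m_i^a,\,1)}}{p^i_{a\times m_i}}
+q_i\,\frac{p^i_{(a-1)\times(m_i-1)}\;p^{i+1}_{(a-m_{i+1})\times1}}{p^i_{a\times m_i}}
+p^{i-1}_\square.\]
The first term is present when $a<r_i$, and is the total weight of the arrows (C) leaving row $a$. The second is present when $a\ge m_{i+1}$, and by \eqref{eq:phi} it is the weight of the arrow (D) leaving row $a$. Every arrow has now been counted once, so
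\[\sum_{i=1}^\rho\sum_{\lambda\in M_i}\frac{G^i_\lambda}{p^i_\lambda}=\phi^*W_T+\sum_{i=1}^\rho r_i\,p^{i-1}_\square.\]
Since $p^0_\square=0$ and $r_{\rho+1}=0$, the last sum is $\sum_{i=1}^\rho r_{i+1}p^i_\square$, the quantity subtracted in Definition \ref{def:WP}. Hence $W_R=\phi^*W_T$.
\end{proof}

\section{An example}\label{sec:example}
For $\Fl(4;2,1)$ we have $(m_1,m_2,m_3)=(2,1,1)$, and the words are the rearrangements of $3211$. With the labels \eqref{eq:phi}, the ladder diagram is
\[
\begin{array}{ccccccc}
1&&&&&&\\
\downarrow&&&&&&\\
p^1_\square&\to&p^1_{(2)}&\to&q_1&&\\
\downarrow&&\downarrow&&\downarrow&&\\
p^1_{(1,1)}&\to&p^1_{(2,2)}/p^1_\square&\to&q_1p^2_\square&\to&q_1q_2.
\end{array}
\]
The six frozen rectangles share out its nine arrows as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|l|l|l}
i&\lambda&\text{word}&s^i_\square*s^i_\lambda&G^i_\lambda&\text{arrows}\\ \hline
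1&\emptyset&3211&s_{3121}&p^1_\square&\text{A}\\
1&(1,1)&1321&s_{1312}&p^1_{(2,1)}&\text{B, B}\\
1&(2)&3112&s_{1312}+q_1s_{3211}&p^1_{(2,1)}+q_1&\text{C, C, D}\\
1&(2,2)&1132&q_1s_{2131}&q_1p^1_\square p^2_\square&\text{D}\\
2&\emptyset&3211&s_{2311}&p^2_\square&\text{A}\\
2&\square&2311&s_{2131}+q_2s_{3211}&p^1_\square p^2_\square+q_2&\text{D}
\end{array}
\]
The second row has no quantum term, because the final $1$ of $1321$ is an obstacle. In the last row, the class $s_{2131}$ contributes $p^1_\square$ to $G^2_\square/p^2_\square$. This is the only term that belongs to no arrow, and it cancels against $-r_2p^1_\square$.

\begin{thebibliography}{99}
\bibitem{BCKS} V.~V. Batyrev, I.~Ciocan-Fontanine, B.~Kim, and D.~van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. \textbf{184} (2000), 1--39.

\bibitem{BKT} A.~S. Buch, A.~Kresch, and H.~Tamvakis, \emph{Gromov--Witten invariants on Grassmannians}, J. Amer. Math. Soc. \textbf{16} (2003), 901--915.

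\bibitem{CK} L.~Chen and E.~Kalashnikov, \emph{Hidden critical points of the Eguchi--Hori--Xiong mirror}, arXiv:2612.02828.

\bibitem{CF} I.~Ciocan-Fontanine, \emph{On quantum cohomology rings of partial flag varieties}, Duke Math. J. \textbf{98} (1999), 485--524.

\bibitem{EHX} T.~Eguchi, K.~Hori, and C.-S. Xiong, \emph{Gravitational quantum cohomology}, Internat. J. Modern Phys. A \textbf{12} (1997), 1743--1782.

\bibitem{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. \textbf{13} (2004), 641--661.

\bibitem{Givental} A.~Givental, \emph{Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture}, Topics in singularity theory, Amer. Math. Soc. Transl. Ser. 2, vol. 180, 1997, pp.~103--115.

\bibitem{K} E.~Kalashnikov, \emph{A Pl\"ucker coordinate mirror for type A flag varieties}, arXiv:2011.08093.

\bibitem{Lenart} C.~Lenart, \emph{From Macdonald polynomials to a charge statistic beyond type A}, J. Combin. Theory Ser. A \textbf{119} (2012), 683--712.

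\bibitem{LRYZ} C.~Li, K.~Rietsch, M.~Yang, and C.~Zhang, \emph{A Pl\"ucker coordinate mirror for partial flag varieties and quantum Schubert calculus}, arXiv:2401.15640.

\bibitem{MR} B.~Marsh and K.~Rietsch, \emph{The B-model connection and mirror symmetry for Grassmannians}, Adv. Math. \textbf{366} (2020), 107027.

\bibitem{Postnikov} A.~Postnikov, \emph{Symmetries of Gromov--Witten invariants}, arXiv:math/0009174.

\bibitem{RW} K.~Rietsch and L.~Williams, \emph{A superpotential for Grassmannian Schubert varieties}, arXiv:2409.00734.
\end{thebibliography}
\end{document}
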